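\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.0in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{define}{Definition}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dmax}{\delta_{\max}}

\begin{document}

\title[FitzHugh-Nagumo pulses with arbitrary inhibitor diffusion]{On the Existence and Stability of Fast FitzHugh-Nagumo Pulses with Arbitrary Inhibitor Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the FitzHugh-Nagumo system in which the inhibitor reacts at a small rate $\eps$ and diffuses with an arbitrary coefficient $D$. Cornwell and Jones proved that stable fast pulses exist when $D=1$. We prove that they exist for all $0<D\le C_0(1-2a)^3/\eps$, where $a$ is the excitation threshold and $C_0$ is an absolute constant. This is optimal up to the value of $C_0$: fast pulses cease to exist when $\eps D$ passes a sharp threshold $\dmax\le 2(1-2a)^3$. Throughout the range of existence, their critical spectrum is governed by a $2\times2$ determinant. For monostable kinetics with $a$ near $1/2$, we show that stability persists all the way to $\dmax\sim0.00622\,(1-2a)^3$. Finally, we show that stability up to $\dmax$ fails for other parameters, owing to an oscillatory instability.
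\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An excitation pulse advances because its activator spreads into resting medium before the inhibitor can respond. If the inhibitor diffuses as well, some of it leaks ahead of the pulse and slows it down. It is natural to ask how much of this leakage a pulse can tolerate, and whether it loses stability before it stops propagating. In this work we study both questions for the FitzHugh-Nagumo equations.

We consider
\begin{equation}\label{pde}
\begin{aligned}
u_t&=u_{xx}+f(u)-v\\
v_t&=Dv_{xx}+\eps(u-\gamma v),
\end{aligned}
\end{equation}
where $x\in\bbR$, $f(u)=u(1-u)(u-a)$, $0<a<1/2$ and $0<\eps\ll1$. The coefficient $D>0$ may depend on $\eps$ in any way. Put
\[
u^*=\tfrac23(1+a),\qquad v^*=f(u^*)=\tfrac2{27}(1+a)(2-a)(1-2a),\qquad c^*=\frac{1-2a}{\sqrt2},
\]
and let $(\bar u,\bar v)=\frac12(u^*,v^*)$ be the inflection point of $f$. We assume that
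\[
0<\gamma<\gamma_*:=\frac{u^*}{v^*}=\frac{9}{(2-a)(1-2a)}.
\]
This contains the monostable range $\gamma<4/(1-a)^2$, and we will see that there are no fast pulses when $\gamma\ge\gamma_*$.

A pulse is a nonzero solution of (\ref{pde}) that depends only on $z=x+ct$ and tends to $0$ as $z\to\pm\infty$. The fast pulses consist of one front and one back, joined by slow segments on the outer branches of the cubic. Since we also prove nonexistence results, we make this precise.

\begin{define}\label{fast def}
Let $\eta>0$. A pulse is \textbf{$\eta$-fast} if $\eta\le c\le1/\eta$, $|u|\le1/\eta$, and, after a translation, there is $0<Z\le1/(\eta\eps)$ such that $u>\bar u$ exactly on $(0,Z)$ and $f'(u)\le-\eta$ at all points at distance at least $1/\eta$ from $\{0,Z\}$. We say \textbf{fast} when $\eta$ is independent of $\eps$ and $D$.
\end{define}

\begin{define}\label{stab def}
A pulse is \textbf{asymptotically stable} if every solution of (\ref{pde}) starting close enough to it in $BU(\bbR,\bbR^2)$ converges uniformly, in the moving frame, to one of its translates.
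\end{define}

For $D=0$ the stability of the fast pulse is due to Jones \cite{J} and Yanagida \cite{Y}; see also \cite{CdRS}. Small $D$ was treated in \cite{AGJ}. For $D=1$, pulses were found variationally by Chen and Choi \cite{CC15,CC18}, and Cornwell and Jones \cite{CJ} proved that the fast pulse exists and is stable when $\eps$ is small and the kinetics are monostable. Their proof computes a Maslov index, using the framework of \cite{Cor} (extended to fronts in \cite{X}). As is pointed out in \cite{Cor}, the underlying symplectic structure is destroyed when the diffusion rates differ.

The regime in which $\eps D$ is a fixed positive number has a separate literature. Fronts were analyzed in \cite{IMN,NMIF}, pulses bifurcating from a front and a back in \cite{I}, and the effect of inhibitor diffusion on propagation was studied by asymptotic methods in \cite{DK}. Folds and oscillatory instabilities of pulses were found in \cite{IO,IIM,MNII}, largely through piecewise linear kinetics and numerical computation. We are not aware of an earlier result for (\ref{pde}) that is uniform in $D$ or that locates the end of the stable range.

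Our results are as follows, all for $\eps$ sufficiently small.
\begin{itemize}
\item There is a number $\dmax(a,\gamma)\le2(1-2a)^3$ such that fast pulses exist when $\eps D$ stays below $\dmax$ and do not exist when it stays above $\dmax$ (Theorem \ref{thm exist}).
\item In this entire range, their critical eigenvalues converge to the zeros of an explicit $2\times2$ determinant (Theorem \ref{thm reduction}).
\item For all $a$ and $\gamma$, there is an asymptotically stable fast pulse whenever
\[
0<D\le\max\Big\{C_0,\frac{a(1-a)}{50}\Big\}\frac{(1-2a)^3}{\eps},
\]
where $C_0>0$ is absolute (Theorem \ref{thm main}). The case $D=1$ is the stability theorem of \cite{CJ}.
\item One would like to replace this bound by $\dmax/\eps$. That is possible when $a$ is near $1/2$ and $\gamma/\gamma_*$ is small, and it is impossible in general (Theorem \ref{thm sharp}).
\end{itemize}

The reduction of the eigenvalue problem to a matrix of Green's function values is the idea of the SLEP method of Nishiura and Fujii \cite{NF}, developed for traveling waves in \cite{NMIF}. The new difficulty is that the Green's function becomes discontinuous as $\eps D\to0$, and varies on the scale of the front itself when $D=1$. We avoid any division into cases by subtracting the translation mode separately at the front and at the back. What remains of the inhibitor is then Lipschitz, uniformly in $D$. The pulse is constructed by a Fredholm argument, in the spirit of \cite{FS}. The spectral inequality in \S\ref{sec moderate} is a relative of those in \cite{CH,Cor}, applied after the limit has been taken.

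In \S2 we describe the singular pulses and prove the existence theorem. In \S3 we derive the determinant and state the stability theorems. These are proved in \S4 by locating its zeros. Two appendices contain the facts about Green's functions and the linear estimates that are used throughout.

\section{Existence of the Wave}

\subsection{Fast-Slow Structure}
Set
\[
\mu=\eps/c,\qquad y=\mu z,\qquad \rho=\eps D/c^2,\qquad T=-\rho\,\p_y^2+\p_y .
\]
A prime on a profile denotes $d/dy$, and $\|\cdot\|$ is the supremum norm. The traveling wave equations are
\begin{equation}\label{tw}
u_{zz}-cu_z+f(u)-v=0,\qquad Tv+\gamma v=u .
\end{equation}
The second says that $v=K_\gamma*u$, where $K_\gamma$ is the kernel (\ref{kernel}).

For $v$ strictly between the critical values of $f$, a range that includes $[0,v^*]$, let $h_-<h_0<h_+$ be the roots of $f(u)=v$ and put $J=h_+-h_-$. The layer equation $\phi_{zz}-c\phi_z+f(\phi)=v$ has the Nagumo front $\phi=h_-+J/(1+e^{-J(z-z_0)/\sqrt2})$, with speed
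\[
c=C(v):=\tfrac{3}{\sqrt2}\,(\bar u-h_0(v)).
\]
The function $C$ is decreasing and $C(0)=c^*$. The symmetry $f(u^*-u)=v^*-f(u)$ gives $C(v^*-v)=-C(v)$ and $J(v^*-v)=J(v)$. It also turns the front at level $v^*-v$ into a back at level $v$, with speed $-C(v)$. We translate fronts and backs so that $\phi(0)=\bar u$. Writing $k=-dC/dv$ and $c=C(v)$, one computes
\begin{equation}\label{kJ}
\frac1k=\frac{\sqrt2}{3}\Big(a(1-a)+\tfrac23(c^{*2}-c^2)\Big),\qquad J^2=1+\tfrac23(c^{*2}-c^2).
\end{equation}
In particular $1\le J\le2/\sqrt3$ on $[0,v^*]$.

We use two classical facts \cite{FM,H,KP}. First, the front and the back are the only connections between $h_-$ and $h_+$. Second, let $\cA_\phi=\p_z^2-c\p_z+f'(\phi)$. If $\cA_\phi p=\lambda p$ has a bounded nonzero solution with $\re\lambda\ge0$, then $\lambda=0$ and $p$ is a multiple of $\phi_z$. Pairing with the adjoint solution $e^{-cz}\phi_z$, and differentiating the layer equation in $v$, shows that for constants $q,\beta$ and bounded $p$,
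\begin{equation}\label{solv}
\cA_\phi p=q+\beta\phi_z\quad\Longrightarrow\quad \beta=-kq\ \text{ (front)},\qquad \beta=kq\ \text{ (back)}.
\end{equation}

\subsection{The Singular Solution}
Away from the layers we expect $u=h_\pm(v)$. Fix a compact interval between the critical values of $f$ that contains $[0,v^*]$ in its interior and is symmetric about $\bar v$. Outside this interval, modify $h_-$ to a smooth decreasing function on $\bbR$ with bounded derivatives and $h_-<\bar u$, and keep the relation $h_+(v)=u^*-h_-(v^*-v)$. Lemma \ref{lem singular} will show that the modification is immaterial. With $g_\pm(v)=\gamma v-h_\pm(v)$ and $\sigma=u^*-\gamma v^*>0$, we have
\begin{equation}\label{gsym}
g_+(v)=-\sigma-g_-(v^*-v),\qquad g_-(0)=0,\qquad g_-(v^*)=1-\sigma .
\end{equation}
For $\rho\ge0$ and $\ell>0$, the outer problem is to find a bounded Lipschitz solution of
\begin{equation}\label{outer}
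Tv+g(y,v)=0,\qquad g(y,v)=\begin{cases}g_+(v)&0<y<\ell\\ g_-(v)&\text{otherwise.}\end{cases}
\end{equation}
If $\gamma\le\p_vg\le B$, this is the fixed point equation $v=K_B*(Bv-g(y,v))$ for an order-preserving contraction. So the solution is unique, obeys the comparison principle, and is continuous in $(\rho,\ell)$. It is $C^1$ in these parameters when $\rho>0$. By comparison it is nonnegative and decays exponentially.

We write $y_1=0$, $y_2=\ell$, $v_j=v(y_j)$ and $b=\p_vg(y,v(y))$. Let $G_\Lambda(y,y')$ be the Green's function of $T+b+\Lambda$ (see Appendix A), and let $G^{ij}_\Lambda=G_\Lambda(y_i,y_j)$. Differentiating (\ref{outer}) gives
\begin{equation}\label{vprime}
v'=J(v_1)\,G_0(\cdot,0)-J(v_2)\,G_0(\cdot,\ell).
\end{equation}
The front at $0$ and the back at $\ell$ have the same speed exactly when $v_1+v_2=v^*$.

\begin{lemma}\label{lem singular}
For each $\rho\ge0$ there is exactly one $\ell=\ell(\rho)$ with $v_1+v_2=v^*$, and in general $v_1+v_2-v^*$ has the sign of $\ell-\ell(\rho)$. The function $\ell(\rho)$ is continuous, and $C^1$ for $\rho>0$. When $\ell=\ell(\rho)$ we have $0\le v\le v^*$, $v_1<\bar v$, and
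\begin{equation}\label{energy}
\int_\bbR v'^2\,dy=\int_{v_1}^{v_2}J(v)\,dv.
\end{equation}
\end{lemma}

\begin{proof}
If $\rho=0$, then $v=0$ for $y\le0$, and on $(0,\ell)$ we have $v'=-g_+(v)$, which is at least $\sigma$ while $v\le v^*$. If $\rho>0$, then $\p_\ell v=J(v_2)G_0(\cdot,\ell)$, so (\ref{vprime}) gives
\[
\frac{d}{d\ell}(v_1+v_2)=J(v_2)G_0^{12}+J(v_1)G_0^{21}>0 .
\]
In both cases $v_1+v_2$ increases strictly from $0$. As $\ell\to\infty$ it tends to $v_f(0)+v_b(0)$, where $v_f$ and $v_b$ solve (\ref{outer}) with $(0,\ell)$ replaced by $(0,\infty)$ and $(-\infty,0)$. By (\ref{gsym}), $v^*-v_b$ solves the equation for $v_f$ with right-hand side $-\sigma$. Hence $v_f>v^*-v_b$, and the claims about $\ell(\rho)$ follow.

Multiplying (\ref{outer}) by $v'$ and integrating gives (\ref{energy}), so $v_1<v_2$. It remains to show that $v\le v^*$. This is clear if $\rho=0$, and outside $(0,\ell)$ it follows from the maximum principle. On $[0,\ell]$ the function $w=v^*-v$ satisfies $\rho w''=w'+g_-(w)+\sigma$. The shifted tails $v(\cdot+\ell)$ and $v(\cdot-\ell)$ are nonnegative solutions of the same equation without $\sigma$. The difference $\psi$ between $w$ and either tail therefore satisfies
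\[
(\rho e^{-y/\rho}\psi')'=e^{-y/\rho}(\tilde b\psi+\sigma),\qquad \tilde b>0 .
\]
If $v'(0)+v'(\ell)\le0$, the first tail gives $\psi(0)=0$ and $\psi'(0)\ge0$. Otherwise the second gives $\psi(\ell)=0$ and $\psi'(\ell)\le0$. In either case $\psi\ge0$ on $[0,\ell]$, so $w\ge0$.
\end{proof}

We call this solution the \emph{singular pulse} with parameter $\rho$. Its speed, and the value of $\eps D$ that it represents, are
\[
c(\rho)=C(v_1)\in(0,c^*],\qquad \delta(\rho)=\rho\,c(\rho)^2,\qquad\text{and we set}\quad \dmax=\sup_{\rho\ge0}\delta(\rho).
\]
From now on $J$ and $k$ denote the values (\ref{kJ}) at $c=c(\rho)$, which are common to the two layers. With $d=v_2-v_1$, the definition of $k$ gives
\begin{equation}\label{levels}
v_1=\int_c^{c^*}\frac{dc}{k},\qquad d=2\int_0^c\frac{dc}{k}.
\end{equation}

\begin{lemma}\label{lem bounds}
A singular pulse with $\rho>0$ satisfies $|v'|\le J$, $v_1\le\rho J$, $\rho d^2\le24v^{*3}$, and
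\begin{equation}\label{delta bound}
\delta(\rho)\le8c^{*2}v^*\Big(1-\sigma+\frac{2d}{v^*}\Big)\le2(1-2a)^3 .
\end{equation}
\end{lemma}

\begin{proof}
Since $0\le G_0\le1$, (\ref{vprime}) gives $|v'|\le J$. Integrating (\ref{outer}) over $y<0$ gives $\rho v'(0)\ge v_1$.

The function $G_0(\cdot,y_j)$ increases to the left of $y_j$ and decreases to its right. So $v'$ decreases on $(0,\ell)$, and on each tail it is monotone and of one sign. Hence $v$ is unimodal, and $P=\|v'\|$ is attained at $0$ or $\ell$. Multiplying (\ref{outer}) by $v'$ on the two tails gives
\begin{equation}\label{tails}
\frac\rho2v'(0)^2=\int_0^{v_1}g_-+\int_{-\infty}^0v'^2,\qquad
\frac\rho2v'(\ell)^2=\int_0^{v_2}g_--\int_\ell^\infty v'^2 .
\end{equation}
By (\ref{energy}), $I=\int v'^2$ lies in $[d,2d]$, and by unimodality $I\le2v^*P$. Therefore
\[
\rho d^2\le4v^{*2}\rho P^2\le8v^{*2}\big(v^*(1-\sigma)+2d\big)\le24v^{*3}.
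\]
Finally, $d$ is a concave function of $c$ by (\ref{kJ}) and (\ref{levels}), so $c/c^*\le d/v^*$. This and $v^*\le(1-2a)/6$ give (\ref{delta bound}).
\end{proof}

\subsection{Limits of Fast Pulses}
The singular pulses account for all fast pulses, whatever the size of $D$.

\begin{lemma}\label{lem compact}
Let $(u_n,v_n,c_n)$ be $\eta$-fast pulses for $\eps_n\to0$ and arbitrary $D_n>0$, and put $\ell_n=\mu_nZ_n$. Along a subsequence, $\rho_n\to\rho<\infty$, $c_n\to c(\rho)$, $\ell_n\to\ell(\rho)$ and $\eps_nD_n\to\delta(\rho)$. Moreover $v_n$ converges locally uniformly in $y$ to the singular pulse $v$, $u_n\to h_\pm(v)$ for $y\ne0,\ell$, and the sequence is layered in the sense of Appendix B.
\end{lemma}

\begin{proof}
By (\ref{kernel bounds}), $v_n$ is bounded and $\|v_n'\|\le C(1+4\rho_n\gamma)^{-1/2}$. So any sequence of translates of $u_n$ has a subsequence converging in $C^2_{\rm loc}(dz)$ to a bounded solution of the layer equation with $c=\lim c_n>0$. The energy $\frac12\phi_z^2+\int^\phi(f-v)$ has derivative $c\phi_z^2$. The limit is therefore constant or joins two distinct equilibria.

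If the distance from the base points to $\{0,Z_n\}$ tends to infinity, the limit stays in one component of $\{f'\le-\eta\}$, and so is constant. The limit based at $0$ has $\phi(0)=\bar u$ and ends in $\{f'\le-\eta\}$ in both directions. It is thus a front, and $Z_n\to\infty$. Likewise the limit based at $Z_n$ is a back. Hence
\[
C(v_n(0))\to c,\qquad -C(v_n(\ell_n))\to c .
\]
It follows that $v_n(0)+v_n(\ell_n)\to v^*$ and that $v_n(\ell_n)-v_n(0)$ has a positive limit. Since $\ell_n\le\eta^{-2}$, the bound on $v_n'$ shows that $\rho_n$ is bounded and that $\ell_n$ is bounded away from $0$.

We may now pass to the limit in $Tv_n+\gamma v_n=u_n$. The limit solves (\ref{outer}), provided that $h_\pm$ were left unmodified on a large enough interval, and Lemma \ref{lem singular} identifies it.
\end{proof}

If $\gamma\ge\gamma_*$, then $\sigma\le0$, and the proof of Lemma \ref{lem singular} gives $v_1+v_2<v^*$ for every $\ell$. The argument above then shows that there are no fast pulses for small $\eps$.

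\subsection{Completion of the Construction}
We first allow the front and the back to travel at different speeds, and then match the speeds by a topological argument.

\begin{theorem}\label{thm exist}
Let $0\le\rho_a<\rho_b$. Let $\mathcal I$ be a compact interval strictly between $\delta(\rho_a)$ and $\delta(\rho_b)$, or, if $\rho_a=0$, an interval $(0,\delta_1]$ with $\delta_1<\delta(\rho_b)$. There are $\eta,\eps_0>0$ such that (\ref{pde}) has an $\eta$-fast pulse with $\rho\in[\rho_a,\rho_b]$ whenever $\eps<\eps_0$ and $\eps D\in\mathcal I$.

In particular, if $\delta_1<\dmax$, then for small $\eps$ fast pulses exist for all $0<D\le\delta_1/\eps$. If $\delta_1>\dmax$ and $\eta>0$, then for small $\eps$ there is no $\eta$-fast pulse with $D\ge\delta_1/\eps$.
\end{theorem}

\begin{proof}
The last assertion follows from Lemma \ref{lem compact}. For the construction, regard $\mu>0$, $\rho\in(0,\rho_b]$ and $\ell=\ell(\rho)+l$ as independent parameters, with $|l|\le l_0$ small. Let $z_j=y_j/\mu$, and let $\chi_1,\chi_2$ be the partition of unity in Appendix B. We seek $(u,c_1,c_2)\in C_0^2\times\bbR^2$, where $C^2_0$ is the space of functions that vanish at infinity together with two $z$-derivatives, such that
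\begin{equation}\label{modified}
u_{zz}-(c_1\chi_1+c_2\chi_2)u_z+f(u)-K_\gamma*u=0,\qquad u(z_1)=u(z_2)=\bar u .
\end{equation}

Let $v$ solve (\ref{outer}), and let $v^\mu$ be its mollification at unit scale in $z$. Since $v$ is uniformly Lipschitz in $y$, the functions $v^\mu-v$, $v^\mu_z$ and $v^\mu_{zz}$ are $O(\mu)$. Let $\phi_1$ be the front at level $v_1$, let $\phi_2$ be the back at level $v_2$, and put $S_j=(\phi_j-h_-(v_j))/J(v_j)$. Our approximate solution is
\[
u^0=h_-(v^\mu)+J(v^\mu)S_1(z)S_2(z-z_2),\qquad c_1^0=C(v_1),\qquad c_2^0=-C(v_2).
\]
As $\mu\to0$, $u^0(z_j+\cdot)-\phi_j\to0$ in $C^2_{\rm loc}$. At distance $R$ from $\{z_1,z_2\}$, the functions $u^0-h_\pm(v)$, $u^0_z$ and $u^0_{zz}$ are $O(\mu+e^{-R/2})$. By (\ref{kernel bounds}), $K_\gamma*u^0-v=K_\gamma*(u^0-h_\pm(v))=O(\mu)$. So the residual in (\ref{modified}) tends to $0$, uniformly in $z$, $\rho$ and $l$.

Any sequence of approximate solutions with $\mu\to0$ has a layered subsequence. By Lemma \ref{lem bordered} with $\Lambda=\lambda=0$, the derivative of (\ref{modified}) at $(u^0,c_1^0,c_2^0)$ has a uniformly bounded inverse. (Nonzero data at $z_1,z_2$ are removed by subtracting bump functions.) The second derivative is uniformly bounded. The contraction mapping principle therefore gives a solution $(u,c_1,c_2)$ which is continuous in $(\mu,\rho,l)$ and is uniformly within $o(1)$ of the approximate one as $\mu\to0$. If $l_0$ is small, then $\underline c\le c_1\le\overline c$ for fixed positive constants.

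It remains to solve
\[
c_2-c_1=0,\qquad \mu c_1-\eps=0,\qquad \rho c_1^2-\eps D=0
\]
in the box $|l|\le l_0$, $\eps/(2\overline c)\le\mu\le2\eps/\underline c$, $\rho_a\le\rho\le\rho_b$. If $\rho_a=0$, we replace it by a positive number below $\eps D/\overline c^2$. The first function is $C(v^*-v_2)-C(v_1)+o(1)$, which has opposite signs on the faces $l=\pm l_0$ by Lemma \ref{lem singular}. The second has opposite signs on the two $\mu$-faces. The third has opposite signs on the two $\rho$-faces if $l_0$ and $\eps$ are small, because $\rho c_1^2$ is then close to $\delta(\rho)$. The Poincar\'e-Miranda theorem gives a common zero, and hence a solution of (\ref{tw}). It is fast because it is $C^2$-close to $u^0$.
\end{proof}

\section{Stability of the Wave}

Let $\cL$ be the linearization of (\ref{pde}) about a fast pulse, in the moving frame. With $\lambda=\eps\Lambda$ and $\cA=\p_z^2-c\p_z+f'(u)$, its eigenvalue problem is
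\begin{equation}\label{evp}
(\cA-\lambda)p=q,\qquad (T+\gamma+\Lambda)q=p .
\end{equation}
The essential spectrum is determined by
\begin{equation}\label{symbol}
(\lambda+a+\xi^2+ic\xi)(\lambda+\eps\gamma+D\xi^2+ic\xi)+\eps=0,\qquad\xi\in\bbR .
\end{equation}
If $\re\Lambda>-\gamma$ and $\eps\gamma<a$, both factors have positive real part, so (\ref{symbol}) has no solution. In this half-plane $\cL-\lambda$ is Fredholm of index zero, and eigenfunctions decay exponentially.

We recall from \cite[Ch.~5]{H} that the pulse is asymptotically stable if $0$ is an algebraically simple eigenvalue and the rest of the spectrum lies in a half-plane $\re\lambda\le-\nu<0$. In the next two subsections we work along a sequence of pulses converging as in Lemma \ref{lem compact}, and we usually drop the index $n$.

\subsection{Exclusion of Large Eigenvalues}

\begin{lemma}\label{lem large}
There is a constant $C$ such that, for large $n$, every eigenvalue with $\re\Lambda\ge-\gamma/2$ satisfies $|\Lambda|\le C$.
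\end{lemma}

\begin{proof}
Take any sequence of such eigenvalues. Since $q=K_{\gamma+\Lambda}*p$, we have $\|q\|\le2\|p\|/\gamma$. The resolvent of $\p_z^2-c\p_z$ is $O(|\lambda|^{-1})$ for large $\lambda$ in the half-plane considered, so $\lambda$ is bounded.

Next we show that
\begin{equation}\label{q small}
\|q\|\le C\mu\|p\| .
\end{equation}
Write $\cA-\lambda=w-\cB$ as in Appendix B, and split $p=p_1+p_2$, where $\cB p_1=wp$ and $\cB p_2=-q$. All integrals below are taken in $y$. The support of $w$ has measure $O(\mu)$. Integrating the inequality $-|p_1|_{zz}+c|p_1|_z+\frac\eta2|p_1|\le|wp|$ therefore gives $\|p_1\|_{L^1}\le C\mu\|p\|$. The second equation in (\ref{evp}) gives $\re\langle p,q\rangle\ge0$, and so
\[
\frac\eta2\|p_2\|_{L^2}^2\le\re\langle p_2,\cB p_2\rangle=-\re\langle p_2,q\rangle\le\re\langle p_1,q\rangle\le\|p_1\|_{L^1}\|q\| .
\]
The kernel $K_{\gamma+\Lambda}$ is uniformly bounded in $L^\infty\cap L^2$, so $\|q\|\le\|p_1\|_{L^1}+C\|p_2\|_{L^2}$. Together these inequalities give $\|q\|\le C\|p_1\|_{L^1}$, which is (\ref{q small}).

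Now write $p=\alpha u_z+\tilde p$, where $\alpha=\alpha_1\chi_1+\alpha_2\chi_2$ and the constants $\alpha_j$ are chosen so that $\tilde p(z_j)=0$. We have $\cA u_z=v_z=O(\mu)$, and the $z$-derivatives of $\chi_j$ are $O(\mu)$. Hence
\[
(\cA-\lambda)\tilde p=\sum_j\lambda\alpha_j\chi_ju_z+q+O(\mu\|\alpha\|).
\]
Lemma \ref{lem inner} and (\ref{q small}) give $\|\tilde p\|+|\lambda|\|\alpha\|\le C\mu(\|\tilde p\|+\|\alpha\|)$. For small $\mu$ this forces $\alpha\ne0$ and $|\lambda|\le C\mu$.
\end{proof}

\subsection{The Reduced Determinant}
For the singular pulse with parameter $\rho$, put $\tau=c/(kJ)$ and define, for $\re\Lambda>-\gamma$,
\begin{equation}\label{M}
M(\Lambda)=\begin{pmatrix}
\tau\Lambda+G^{11}_\Lambda-G^{11}_0+G^{12}_0&-G^{12}_\Lambda\\[2pt]
-G^{21}_\Lambda&\tau\Lambda+G^{22}_\Lambda-G^{22}_0+G^{21}_0
\end{pmatrix},\qquad E_\rho(\Lambda)=\det M(\Lambda).
\end{equation}
The rows of $M(0)$ sum to zero, so $E_\rho(0)=0$. Since $|G_\Lambda|\le1$, every zero satisfies $\tau|\Lambda|\le4$. When $\rho=0$ we have $G^{12}_\Lambda=0$, $G^{jj}_\Lambda-G^{jj}_0=0$ and $G_0^{21}=v'(\ell^-)/v'(0^+)=\sigma$, so
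\begin{equation}\label{E0}
E_0(\Lambda)=\tau\Lambda(\tau\Lambda+\sigma).
\end{equation}

\begin{theorem}\label{thm reduction}
Suppose that fast pulses converge to the singular pulse with parameter $\rho\ge0$, as in Lemma \ref{lem compact}. Then the eigenvalues of $\eps^{-1}\cL$ in $\re\Lambda>-\gamma/2$ are uniformly bounded. On compact subsets of this half-plane they converge, with algebraic multiplicity, to the zeros of $E_\rho$.
\end{theorem}

\begin{proof}
Boundedness is Lemma \ref{lem large}. For $\Lambda$ in a compact set and $(\alpha_1,\alpha_2)\in\bbC^2$, consider the problem
\begin{equation}\label{grushin}
(\cA-\lambda)p-q=\sum_j\beta_j\chi_ju_z,\qquad(T+\gamma+\Lambda)q-p=0,\qquad p(z_j)=\alpha_ju'(y_j)
\end{equation}
for $(p,q,\beta_1,\beta_2)$. By Lemma \ref{lem bordered}, the operator defining this problem is invertible for large $n$. So $(\beta_1,\beta_2)^T=M_n(\Lambda)(\alpha_1,\alpha_2)^T$ for an analytic matrix $M_n$. By the Schur complement formula \cite{SZ}, the eigenvalues of (\ref{evp}) are the zeros of $\det M_n$, with the same multiplicities.

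To find the limit of $M_n$, let $\alpha=\alpha_1\chi_1+\alpha_2\chi_2$ and write $(p,q)=\alpha\,(u',v')+(\tilde p,\tilde q)$. The pair $(u',v')$ solves (\ref{evp}) with $\Lambda=0$, and $\lambda u'=c\Lambda u_z$. Hence $\tilde p(z_j)=0$ and
\begin{align*}
(\cA-\lambda)\tilde p-\tilde q-\sum_j(\beta_j+c\Lambda\alpha_j)\chi_ju_z&=-2\alpha'u_{zz}-(\mu\alpha''-c\alpha')u_z,\\
(T+\gamma+\Lambda)\tilde q-\tilde p&=-\Lambda\alpha v'+2\rho\alpha'v''+(\rho\alpha''-\alpha')v'.
\end{align*}
The first right-hand side tends to $0$ uniformly, because $\alpha'$ is supported away from the layers. The functions $v'$ and $\rho v''$ are uniformly bounded. So the second right-hand side converges weak-$*$ to the same expression for the singular pulse. Lemma \ref{lem bordered} now shows that $\tilde q$ has a locally uniform limit, again denoted $\tilde q$, and that
\[
\beta_1+c\Lambda\alpha_1\to-k\tilde q(0),\qquad\beta_2+c\Lambda\alpha_2\to k\tilde q(\ell).
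\]
In the limit, $(T+b+\Lambda)(\tilde q+\alpha v')=\alpha\,(T+b)v'$. By (\ref{vprime}) this means that
\[
\tilde q=J\big(\alpha_1G_\Lambda(\cdot,0)-\alpha_2G_\Lambda(\cdot,\ell)\big)-J\alpha\,\big(G_0(\cdot,0)-G_0(\cdot,\ell)\big).
\]
This function is continuous even if $\rho=0$. Evaluating it at $0$ and $\ell$ gives $M_n(\Lambda)\to-kJM(\Lambda)$. The convergence is locally uniform, since Lemma \ref{lem bordered} allows $\Lambda$ to vary with $n$. Hurwitz's theorem completes the proof.
\end{proof}

Call $\rho$ \emph{stable} if the only zero of $E_\rho$ in $\re\Lambda\ge0$ is a simple zero at the origin. Call it \emph{unstable} if $E_\rho$ has a zero with $\re\Lambda>0$. Translation invariance makes $0$ an exact eigenvalue of $\cL$. Applying Lemma \ref{lem compact} and Theorem \ref{thm reduction} to a sequence of putative counterexamples, we obtain the following.

\begin{cor}\label{cor criterion}
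Fix $\eta>0$ and a compact set of stable values of $\rho$. For small $\eps$, every $\eta$-fast pulse with $\rho$ in this set is asymptotically stable, and its zero eigenvalue is simple. For a compact set of unstable values, every such pulse has an eigenvalue with positive real part.
\end{cor}

By (\ref{E0}), $\rho=0$ is stable. This already proves stability for each fixed $D$, and more generally whenever $\eps D\to0$. Our main results go further.

\begin{theorem}\label{thm main}
There is an absolute constant $C_0>0$ with the following property. Let $0<a<1/2$, $0<\gamma<\gamma_*$ and
\[
\delta_0=\max\{C_0,\ a(1-a)/50\}\,(1-2a)^3 .
\]
There is $\eps_0>0$ such that, for all $0<\eps<\eps_0$ and all $0<D\le\delta_0/\eps$, system (\ref{pde}) has a fast pulse that is asymptotically stable.
\end{theorem}

To state the second result, let $r_*\approx4.762$ be the positive zero of
\[
\Phi(r)=r-5+(5r+4)e^{-r}+e^{-2r}.
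\]

\begin{theorem}\label{thm sharp}
Write $\gamma=\theta\gamma_*$.
\begin{enumerate}
\item There are $a_0<1/2$ and $\theta_0>0$ such that, for $a_0<a<1/2$ and $0<\theta\le\theta_0$, the conclusion of Theorem \ref{thm main} holds for every $\delta_0<\dmax$. As $(a,\theta)\to(1/2,0)$,
\[
\frac{\dmax}{(1-2a)^3}\longrightarrow\frac{(r_*-1+e^{-r_*})^2}{12\,(r_*+1-e^{-r_*})^3}=0.00622\ldots
\]
\item Let $\theta<1$ be sufficiently close to $1$, and then let $a$ be sufficiently close to $1/2$. There is $\delta_H<\dmax$ such that, for each $\eta>0$ and all small $\eps$, every $\eta$-fast pulse with $\eps D\ge\delta_H$ has a pair of nonreal eigenvalues with positive real part.
\end{enumerate}
\end{theorem}

Since $\gamma_*\to\infty$ as $a\to1/2$, part (1) covers the whole monostable range when $a$ is near $1/2$. Part (2) and Theorem \ref{thm exist} give an interval of $\eps D$ on which fast pulses exist and all of them are unstable.

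\section{Locating the Zeros}

\subsection{The Zero at the Origin}
We first relate the zero at the origin to the shape of the branch. In this subsection and the next, $\rho>0$, $\omega(y)=e^{-y/\rho}$ and $\omega_\ell=\omega(\ell)$. A dot denotes $d/d\rho$, and $E_\rho'$ denotes $dE_\rho/d\Lambda$.

\begin{lemma}\label{lem fold}
Let $\mathcal N=\int\omega v'^2\,dy$. Then $\dot c<0$, and
\begin{equation}\label{fold formula}
E_\rho'(0)=G_0^{21}\Big(\tau(1+\omega_\ell)-\frac{\mathcal N}{J^2}\Big)=\frac{\tau}{c^2}\,(G_0^{12}+G_0^{21})\,\dot\delta .
\end{equation}
In particular, $\rho$ is unstable if $\dot\delta<0$.
\end{lemma}

\begin{proof}
The kernel $\omega(y)G_\Lambda(y,y')$ is symmetric, so $G_0^{12}=\omega_\ell G_0^{21}$. The adjugate of $M(0)$ is $(1,1)^T(G_0^{21},G_0^{12})$, and therefore $E_\rho'(0)=G_0^{21}\,(1,\omega_\ell)M'(0)(1,1)^T$. The first equality follows from (\ref{vprime}) and $\p_\Lambda G_\Lambda(y,y')=-\int G_\Lambda(y,x)G_\Lambda(x,y')\,dx$.

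Differentiating (\ref{outer}) along the branch shows that $(T+b)\dot v$ equals $v''$ plus a point mass $J\dot\ell$ at $\ell$. We pair this with $\omega v'$ and use (\ref{vprime}) to get
\[
J\big(\dot v(0)-\omega_\ell\,\dot v(\ell)\big)=\frac{\mathcal N}{2\rho}+J\omega_\ell\,v'(\ell)\dot\ell .
\]
Now $\dot v(\ell)+v'(\ell)\dot\ell=\dot v_2=-\dot v_1$, so $J(1+\omega_\ell)\dot v_1=\mathcal N/(2\rho)$. Hence $\dot c=-k\dot v_1<0$ and
\[
\dot\delta=c^2+2\rho c\dot c=c^2\Big(1-\frac{\mathcal N}{\tau J^2(1+\omega_\ell)}\Big),
\]
which is the second equality. The last claim holds because $E_\rho(\Lambda)\sim\tau^2\Lambda^2$ as $\Lambda\to+\infty$.
\end{proof}

\subsection{A Sufficient Condition for Stability}\label{sec moderate}

\begin{lemma}\label{lem sufficient}
If $\tau\ge4\rho$, then $\rho$ is stable and $\dot\delta>0$.
\end{lemma}

\begin{proof}
Let $H$ and $R_\Lambda$ be as in (\ref{conj}). Conjugating $M$ by $\operatorname{diag}(1,e^{\ell/2\rho})$ gives a symmetric matrix $\hat M$ with off-diagonal entries $-R_\Lambda(0,\ell)$. The matrix $\hat M(0)$ has zero determinant and positive trace, so it is positive semidefinite.

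For $x\in\bbC^2\setminus\{0\}$, let $\Xi$ be the measure with masses $x_1$ at $0$ and $-x_2$ at $\ell$. The resolvent identity gives
\[
\langle\hat M(\Lambda)x,x\rangle=\langle\hat M(0)x,x\rangle+\Lambda\Big(\tau|x|^2-\big\langle(H+\Lambda)^{-1}\Xi,H^{-1}\Xi\big\rangle_{L^2}\Big).
\]
Since $H$ is positive, the last inner product is at most $\|H^{-1}\Xi\|_{L^2}^2$ in modulus when $\re\Lambda\ge0$. Also $0<R_0(y,y')<e^{-|y-y'|/2\rho}$, so
\[
\|H^{-1}\Xi\|^2_{L^2}<2\rho\,(|x_1|+|x_2|)^2\le4\rho|x|^2 .
\]
Thus $\Lambda^{-1}\langle\hat M(\Lambda)x,x\rangle$ has positive real part when $\re\Lambda\ge0$ and $\Lambda\ne0$, and $E_\rho$ has no zeros there. For $x=(1,\omega_\ell^{1/2})$ we have $\|H^{-1}\Xi\|^2_{L^2}=\mathcal N/J^2$. By (\ref{fold formula}), $E'_\rho(0)>0$ and $\dot\delta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Theorem \ref{thm exist} and Corollary \ref{cor criterion}, it suffices to find $\rho_b$ such that $\delta(\rho_b)>\delta_0$ and $\tau\ge4\rho$ on $(0,\rho_b]$.

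Let $k^*$ be the value of $k$ at $c^*$, and put
\[
\rho_0=\frac{3c^*}{16k^*}=\frac{a(1-a)(1-2a)}{16}.
\]
Suppose that $\rho\le\rho_0$. By (\ref{kJ}), (\ref{levels}) and Lemma \ref{lem bounds}, $(c^*-c)/k^*\le v_1\le\rho J$. Hence $c\ge(1-\frac3{16}J)c^*$. Inserting $J\le2/\sqrt3$ gives $c>0.78\,c^*$. Since $c^{*2}<1/2$, (\ref{kJ}) then gives $J^2<1.131$, so $J<16/15$ and $c>\frac45c^*$. Therefore
\[
\tau\ge\frac{c}{k^*J}>\frac{3c^*}{4k^*}=4\rho_0,\qquad
\delta(\rho_0)>\frac{16}{25}c^{*2}\rho_0=\frac{a(1-a)(1-2a)^3}{50}.
\]

It remains to obtain an absolute constant when $a\le1/4$. In this case $v^*>0.08$. Below, $C$ denotes absolute constants, and $\rho$ is smaller than an absolute constant. By (\ref{kJ}) and (\ref{levels}), $(c^*-c)^2\le Cv_1\le C\rho$. Since $|v'|\le2$, we have $\ell\ge1/100$ and $v\le\bar v$ on $[0,1/100]$. On this interval $-g_+(v)\ge-h_-(\bar v)\ge1/C$ by (\ref{gsym}), and $-g_+(v)>0$ on the rest of $[0,\ell]$. So
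\[
v'(0)=e^{-\ell/\rho}v'(\ell)-\frac1\rho\int_0^\ell e^{-y/\rho}g_+(v)\,dy\ge\frac1C .
\]
By (\ref{tails}), $\frac\rho2v'(0)^2\le3v_1$, and hence $v_1\ge\rho/C$. On the other hand $v_1\le(c^*-c)/k$. It follows that
\[
\tau\ge\frac{c\,v_1}{J(c^*-c)}\ge\frac{\sqrt\rho}{C}.
\]
Thus there is an absolute $\rho_1>0$ such that $\tau\ge4\rho$ and $c>c^*/2$ on $(0,\rho_1]$. Then $\delta(\rho_1)>\rho_1(1-2a)^2/8$, and we may take $C_0=\min\{\rho_1/8,\,3/800\}$.
\end{proof}

\subsection{Stability up to the Fold}
We now prove Theorem \ref{thm sharp}(1). Let a hat on $v,y,\ell,\rho$ or $\tau$ denote division by $\bar v$, and put $\hat\Lambda=\bar v\Lambda$ and $\hat\delta=\delta/(\bar vc^{*2})$. The outer equation becomes
\[
-\hat\rho\,\hat v''+\hat v'+\theta\bar u\,\hat v=h_\pm(\bar v\hat v),\qquad\hat v_1+\hat v_2=2 .
\]
It depends smoothly on $(a,\theta)$ near $(1/2,0)$. At that point $h_-=0$ and $h_+=1$. By (\ref{kJ}) and (\ref{levels}), $c/c^*$ and $\hat\tau$ are smooth functions of $(\hat v_1,a)$, and both equal $1-\hat v_1$ when $a=1/2$.

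Let $\hat\rho$ range over a compact subset of $(0,\infty)$. At $(a,\theta)=(1/2,0)$ the planar system for the tails has the normally repelling line of equilibria $\hat v'=0$. The left tail lies on the unstable fiber of the origin. The right tail lies on the slow manifold, which for $a<1/2$ and $\theta>0$ is the stable manifold of the origin. By Fenichel's theorem \cite{F}, both curves are graphs over $0\le\hat v\le2$ that are $C^3$ in all variables. In the limit they are $\hat v'=\hat v/\hat\rho$ and $\hat v'=0$.

We join them by a solution of the limiting equation $\hat\rho\hat v''=\hat v'-1$. With $r=\ell/\rho$ this gives $\hat v_1=\hat\rho(1-e^{-r})$ and $\hat v_2=\hat\rho r$. Putting $t=\frac12(r-1+e^{-r})$, we obtain
\begin{equation}\label{limit branch}
\hat\rho=\frac{2}{r+1-e^{-r}},\qquad\hat\tau=\frac{c}{c^*}=t\hat\rho,\qquad\hat\delta=\frac{2(r-1+e^{-r})^2}{(r+1-e^{-r})^3}.
\end{equation}
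The matching is nondegenerate, because $r+1-e^{-r}$ has positive derivative. By the implicit function theorem, the true branch converges to (\ref{limit branch}) in $C^2_{\rm loc}$ as a function of $\hat\rho$.

In the limit,
\[
\frac{d}{dr}\log\hat\delta=-\frac{\Phi(r)}{(r-1+e^{-r})(r+1-e^{-r})}.
\]
We have $\Phi(0)=\Phi'(0)=0$, and $e^r\Phi''=5r-6+4e^{-r}$ increases from $-2$. So $\Phi$ has exactly one positive zero $r_*$, and it is simple. Since $\Phi(4)<0$, we have $r_*>4$. Thus the limiting $\hat\delta$ has exactly one critical point $\hat\rho_*$, a nondegenerate maximum.

The two ends of the branch are controlled uniformly. Since $\rho_0/\bar v\to3/16$, the values $\hat\rho\le1/8$ are stable with $\dot\delta>0$, by \S\ref{sec moderate}. For large $\hat\rho$, Lemma \ref{lem bounds} gives $\hat\delta\le16\big(1-\sigma+2\sqrt{48/\hat\rho}\big)$, and $\sigma=u^*(1-\theta)\to1$. Hence, for $(a,\theta)$ near $(1/2,0)$, the function $\delta$ attains its global maximum at a point $\rho_f$, with $\hat\rho_f\to\hat\rho_*$ and $\dot\delta>0$ on $(0,\rho_f)$. The formula for $\dmax$ follows from $\bar vc^{*2}\sim(1-2a)^3/24$.

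It remains to show that every $\rho<\rho_f$ is stable. In the new variables the coefficient $b$ becomes $\bar vb\le\theta\bar u+\bar v/a$, which tends to $0$. By (\ref{conj}), $E_\rho$ converges locally uniformly on $\re\hat\Lambda>-1/(4\hat\rho)$ to
\[
E=\Big(t\hat\rho\hat\Lambda+\frac1s-1+e^{-r}\Big)\Big(t\hat\rho\hat\Lambda+\frac1s\Big)-\frac{e^{-sr}}{s^2},\qquad s=\sqrt{1+4\hat\rho\hat\Lambda}.
\]

\begin{lemma}\label{lem limit}
If $r\ge r_*$, the only zero of $E$ in $\re\hat\Lambda\ge0$ is the origin. It is simple if $r>r_*$. If $r=r_*$, it is double and $E''(0)>0$.
\end{lemma}

\begin{proof}
Put $w=s-1$, $Y=ts(s+1)/4$ and $P=1+wY$. For $\re\hat\Lambda\ge0$ we have $\re w\ge0$. Also $wY=ts\hat\rho\hat\Lambda$ has argument in $[-3\pi/4,3\pi/4]$, so $|P|\ge\max\{1,|wY|\}/\sqrt2$. A rearrangement gives
\begin{equation}\label{rearr}
\frac{s^2E}{w^2P}=\frac{\Phi(r)}{4w}+\frac t4(3+w)+e^{-r}Q,
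\end{equation}
where
\[
Q=\frac{1-e^{-rw}-rw}{w^2}+\frac t2\cdot\frac{e^{-rw}-1}{w}+e^{-rw}\,\frac{t(s+2)/4-tY/2}{P}.
\]
For $r\ge4$ we have $3/2\le t\le r/2$. The first two terms of $Q$ are then bounded in modulus by $r^2/2$ and $r^2/4$. Considering $|w|\le1$ and $|w|\ge1$ separately, we find $|Y/P|\le3t/\sqrt2$. Since $|t(s+2)/4|\le\frac32|Y|$, the third term is bounded by $\frac{3+t}{2}\cdot\frac{3t}{\sqrt2}<r^2$. So $|Q|<2r^2<e^r$.

The last two terms of (\ref{rearr}) therefore have total real part greater than $\frac98-1>0$. The first term has nonnegative real part because $\Phi(r)\ge0$. All the claims follow.
\end{proof}

Suppose that the assertion fails along a sequence $(a,\theta)\to(1/2,0)$, with $1/8\le\hat\rho<\hat\rho_f$. By Lemma \ref{lem fold}, $E'_\rho(0)>0$, so $E_\rho$ must have a zero $\hat\Lambda\ne0$ with $\re\hat\Lambda\ge0$. These zeros are bounded, because $\hat\tau|\hat\Lambda|\le4$. By Lemma \ref{lem limit} and Hurwitz's theorem, they tend to $0$ and $r\to r_*$. But then $E_\rho/\hat\Lambda$ has exactly one zero near the origin, which must be real. This function is increasing on the real axis near the origin and positive at the origin, so that zero is negative. This is a contradiction.

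Given $\delta_0<\dmax$, we now choose $\rho_b<\rho_f$ with $\delta(\rho_b)>\delta_0$. Theorem \ref{thm exist} and Corollary \ref{cor criterion} complete the proof of Theorem \ref{thm sharp}(1). \qed

\subsection{An Oscillatory Instability}
We turn to Theorem \ref{thm sharp}(2). Fix $\theta=1-m$ with $m>0$ small, and let $a\to1/2$, so that $\gamma\to\infty$. Set
\[
\kappa=(\gamma\rho)^{-1/2},\qquad x=y\sqrt{\gamma/\rho},\qquad\tilde v=\gamma v,\qquad\tilde\Lambda=\Lambda/\gamma,\qquad
\tilde\tau=\frac{\gamma\tau}{\kappa}=\frac{\gamma^{3/2}\sqrt\delta}{kJ},
\]
and let $\ell$ now denote the width of the pulse in $x$. The outer problem becomes
\[
-\tilde v_{xx}+\kappa\tilde v_x+\tilde v=h_\pm(v),\qquad\tilde v(0)+\tilde v(\ell)=\theta u^*.
\]
The matrix $M/\kappa$ is (\ref{M}) written with $\tilde\tau$, $\tilde\Lambda$ and the Green's function of $-\p_x^2+\kappa\p_x+b/\gamma+\tilde\Lambda$.

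As $a\to1/2$ we have, uniformly in $\kappa>0$,
\[
h_-(v)\to0,\qquad h_+(v)\to1,\qquad b/\gamma\to1,\qquad J\to1,\qquad k\to6\sqrt2 .
\]
By (\ref{energy}) and (\ref{levels}), $\tilde\tau=(\frac12+o(1))\int\tilde v_x^2\,dx$. Consequently $\tilde v$, $\ell$, $\tilde\tau$ and $M/\kappa$ converge, uniformly for bounded $\kappa>0$, to the corresponding objects for the linear problem
\[
-\tilde v_{xx}+\kappa\tilde v_x+\tilde v=\mathbf 1_{(0,\ell)},\qquad\tilde v(0)+\tilde v(\ell)=1-m,\qquad\tilde\tau=\frac12\int\tilde v_x^2\,dx=\frac{\tilde v(\ell)-\tilde v(0)}{2\kappa}.
\]
These are continuous up to $\kappa=0$. Large $\kappa$ is controlled by the bound $\tilde\tau\le\gamma\bar v/\kappa\le1/\kappa$, which holds for every $a$.

We claim that, in the linear problem, $\tilde\tau$ has a strict global maximum at $\kappa=0$. Write $\kappa=2\sinh\xi$ and $\nu_\pm=e^{\pm\xi}$. Solving explicitly gives
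\[
m=\frac{\nu_-e^{-\nu_+\ell}+\nu_+e^{-\nu_-\ell}}{\nu_++\nu_-},\qquad
4\tilde\tau=\frac1{\cosh\xi}-m\,\frac{\tanh(\xi+\ell\sinh\xi)}{\sinh\xi}.
\]
By convexity $m\ge e^{-\ell/\cosh\xi}\ge e^{-\ell}$, with equality at $\xi=0$. Put $N=1+\log(1/m)$. Then $4\tilde\tau(0)=1-Nm$, and
\[
4\big(\tilde\tau(0)-\tilde\tau(\kappa)\big)\ge1-\frac1{\cosh\xi}-m\Big(N-\frac{\tanh N\xi}{\sinh\xi}\Big)\ge\Big(\frac13-mN^3\Big)\min\{\xi^2,1\}.
\]
This proves the claim for small $m$.

At $\kappa=0$ the Green's function is $e^{-\varsigma|x-x'|}/(2\varsigma)$, where $\varsigma=(1+\tilde\Lambda)^{1/2}$. The determinant therefore has the factor
\[
\tilde\tau\tilde\Lambda+\frac{1+e^{-\ell\varsigma}}{2\varsigma}-\frac{1-m}{2}
=m-\frac{Nm}{2}\tilde\Lambda+\frac3{16}\tilde\Lambda^2+O\big(|\tilde\Lambda|^3+mN^2|\tilde\Lambda|^2\big),\qquad|\tilde\Lambda|\le\frac1N .
\]
By Rouch\'e's theorem, this has zeros
\[
\tilde\Lambda=\pm4i\sqrt{m/3}+\tfrac43Nm+O(m).
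\]
They are nonreal and have positive real part when $m$ is small.

Fix such an $m$. There is $\kappa_0>0$ such that these zeros persist, in the open right half-plane and off the real axis, for all $0<\kappa\le\kappa_0$ and all $a$ near $1/2$. Since $\gamma^{3/2}\sqrt\delta=(6\sqrt2+o(1))\tilde\tau$, the claim shows that $\sup_{\kappa\ge\kappa_0}\delta<\dmax$ for $a$ near $1/2$. Choose $\delta_H$ strictly between these two numbers. By Lemma \ref{lem compact}, any sequence of $\eta$-fast pulses with $\eps\to0$ and $\eps D\ge\delta_H$ has a subsequence converging to a singular pulse with $\kappa<\kappa_0$. Theorem \ref{thm reduction} then gives the nonreal unstable eigenvalues. \qed

\subsection{Concluding Remarks}
The largest inhibitor diffusion compatible with a stable fast pulse is of order $(1-2a)^3/\eps$, with constants that are uniform in $a$ and $\gamma$. The explicit bound in Theorem \ref{thm main} tends to $0.005\,(1-2a)^3$ as $a\to1/2$, which is about $80\%$ of the sharp value in Theorem \ref{thm sharp}(1).

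Theorem \ref{thm sharp} shows that stability can end either at the fold or through an oscillatory instability. We have not determined which of these occurs for every pair $(a,\gamma)$. Away from marginal cases, Corollary \ref{cor criterion} reduces that question to the zeros of (\ref{M}), in which $\eps$ no longer appears. We have also not proved that the instability produces traveling breathers, as one expects from \cite{IIM,MNII}. Finally, our nonexistence statement concerns fast pulses only. It says nothing about slow, standing or multiple pulses.

\appendix

\section{Green's Functions}
For $\re\zeta>0$, the bounded solution of $(T+\zeta)q=F$ is $K_\zeta*F$, where
\begin{equation}\label{kernel}
K_\zeta(y)=\frac1s\exp\Big(\frac{y-s|y|}{2\rho}\Big),\qquad s=\sqrt{1+4\rho\zeta},
\end{equation}
for $\rho>0$, and $K_\zeta=e^{-\zeta y}\mathbf 1_{y>0}$ for $\rho=0$. Since $\re s\ge\sqrt{1+4\rho\re\zeta}$, we have $|K_\zeta|\le K_{\re\zeta}$. For real $\zeta$ the kernel is nonnegative and unimodal, with integral $1/\zeta$ and supremum $1/s\le1$. It is continuous in $L^1$ as a function of $\rho\ge0$. In particular, for real $\zeta$,
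\begin{equation}\label{kernel bounds}
\|K_\zeta*F\|\le\min\{\|F\|/\zeta,\ \|F\|_{L^1}\},\qquad\|(K_\zeta*F)'\|\le\frac{2\|F\|}{\sqrt{1+4\rho\zeta}} .
\end{equation}

Now let $\gamma\le b(y)\le B$ and $\re\Lambda>-\gamma$. The equation $(T+b+\Lambda)q=F$ can be written as $q=K_{B+\Lambda}*(F+(B-b)q)$ and solved by a Neumann series. This defines the Green's function $G_\Lambda$, which is analytic in $\Lambda$. Comparing the series term by term gives
\begin{equation}\label{G bound}
|G_\Lambda(y,y')|\le K_{\gamma+\re\Lambda}(y-y')\le1 .
\end{equation}
For $\rho=0$, $G_\Lambda(y,y')=\exp(-\int_{y'}^y(b+\Lambda))$ when $y\ge y'$, and it vanishes otherwise. For $\rho>0$, $G_0(\cdot,y')$ is positive and decays, and it has no local maximum except at $y'$. So it is monotone on each side of $y'$. Moreover
\begin{equation}\label{conj}
G_\Lambda(y,y')=e^{(y-y')/2\rho}R_\Lambda(y,y'),\qquad H=-\rho\,\p_y^2+\frac1{4\rho}+b,
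\end{equation}
where $R_\Lambda$ is the symmetric kernel of $(H+\Lambda)^{-1}$ and $H$ is self-adjoint on $L^2(\bbR)$. This continues $G_\Lambda$ analytically to $\re\Lambda>-1/(4\rho)$. On that set, $G_\Lambda$ tends to $K_\Lambda$ locally uniformly as $\|b\|\to0$.

\section{Linear Estimates along Layered Sequences}
Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$. Put $\chi_1=\chi(y/\ell)$ and $\chi_2=1-\chi_1$.

Consider sequences $\mu_n\to0$, $0<\rho_n\to\rho<\infty$, $\ell_n\to\ell>0$ and $c_{j,n}\to c_j>0$, together with functions $u_n$ bounded in $C_0^2$. As before, $z_1=0$ and $z_2=\ell_n/\mu_n$. We call the sequence \emph{layered} if the following hold.
\begin{enumerate}
\item $u_n(z_j+\cdot)\to\phi_j$ in $C^2_{\rm loc}$, where $\phi_1$ is a front with speed $c_1$ and $\phi_2$ is a back with speed $c_2$.
\item For some $\eta>0$, $f'(u_n)\le-\eta$ at distance at least $1/\eta$ from $\{z_1,z_2\}$.
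\item $\p_zu_n$ and $\p_z^2u_n$ tend to $0$ along any sequence of points whose distance from $\{z_1,z_2\}$ tends to infinity.
\end{enumerate}
Dropping the index $n$, put
\[
\mathsf c=c_1\chi_1+c_2\chi_2,\qquad\cA=\p_z^2-\mathsf c\,\p_z+f'(u),\qquad W=\max\{-f'(u),\eta\},\qquad w=f'(u)+W .
\]
Then $w$ is bounded and supported within distance $1/\eta$ of $\{z_1,z_2\}$. Also $\cA-\lambda=w-\cB$, where $\cB=-\p_z^2+\mathsf c\,\p_z+W+\lambda$. The maximum principle, applied to $|p|^2$, gives
\begin{equation}\label{max}
(\eta+\re\lambda)\|p\|\le\|\cB p\|,\qquad p\in C_0^2 .
\end{equation}

\begin{lemma}\label{lem inner}
Let $\lambda_n$ be bounded, with $\liminf\re\lambda_n\ge0$. There is $C$ such that, for large $n$, any $p\in C_0^2$ and $\beta\in\bbC^2$ with
\[
(\cA-\lambda)p=\sum_j\beta_j\chi_ju_z+F,\qquad p(z_1)=p(z_2)=0
\]
satisfy $\|p\|+|\beta|\le C\|F\|$.
\end{lemma}

\begin{proof}
Otherwise there is a subsequence with $\|p\|+|\beta|=1$ and $F\to0$, along which $\lambda$ and $\beta$ converge and $p(z_j+\cdot)\to P_j$ in $C^1_{\rm loc}$. The limit is bounded and satisfies $(\cA_{\phi_j}-\lambda)P_j=\beta_j\p_z\phi_j$ and $P_j(0)=0$.

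If $\lambda=0$, then $\beta_j=0$ by (\ref{solv}), so $P_j$ is a multiple of $\p_z\phi_j$. If $\lambda\ne0$, then $P_j=-\beta_j\p_z\phi_j/\lambda$, since $\lambda$ is not an eigenvalue of $\cA_{\phi_j}$. In both cases $P_j(0)=0$ forces $P_j=0$ and $\beta_j=0$. Thus $\|wp\|\to0$ and $\beta\to0$. Now (\ref{max}) gives $\|p\|\to0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem bordered}
Let $\lambda_n\to0$ and $\Lambda_n\to\Lambda$, with $\re\Lambda>-\gamma$. For large $n$ and any continuous $F_1,F_2$ vanishing at infinity, the system
\[
(\cA-\lambda_n)p-q-\sum_j\beta_j\chi_ju_z=F_1,\qquad(T+\gamma+\Lambda_n)q-p=F_2,\qquad p(z_1)=p(z_2)=0
\]
has a unique solution in $C_0^2\times C_0^2\times\bbC^2$, and
\[
\|p\|_{C^2}+\|q\|+|\beta|\le C(\|F_1\|+\|F_2\|).
\]
Suppose in addition that $F_1\to0$ uniformly, that $F_2\to F$ weak-$*$ in $L^\infty(dy)$, that $\gamma+1/W\to b$ almost everywhere in $y$, and that $c_1=c_2$. Then $q$ converges locally uniformly in $y$ to the bounded solution $q_\infty$ of $(T+b+\Lambda)q_\infty=F$, and
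\[
\beta_1\to-kq_\infty(0),\qquad\beta_2\to kq_\infty(\ell).
\]
\end{lemma}

\begin{proof}
Consider any bounded sequence of solutions with $F_1\to0$ and $F_2$ bounded. By (\ref{kernel bounds}), $q$ is uniformly Lipschitz in $y$. Put $e=p+q/W$, so that
\begin{equation}\label{q eq}
\Big(T+\gamma+\frac1W+\Lambda_n\Big)q=F_2+e .
\end{equation}
Take points whose distance from $\{z_1,z_2\}$ tends to infinity, and translate them to the origin in $z$. Along a subsequence, $q$, $W$ and $\mathsf c$ converge to constants, and $u_z\to0$. The limit of $p$ is a bounded solution of $P_{zz}-\mathsf cP_z-WP=q$, so it equals $-q/W$. Hence $e\to0$ at these points.

It follows that, for any $\vartheta>0$ and large $n$, $|e|\le\vartheta$ outside a set of $y$-measure $O(\mu)$. By (\ref{kernel bounds}) and (\ref{G bound}), the contribution of $e$ to $q$ in (\ref{q eq}) tends to $0$ uniformly. If also $F_2\to0$, then $q\to0$, and Lemma \ref{lem inner} gives $p\to0$ and $\beta\to0$. This proves the estimate, since the first equation bounds the derivatives of $p$.

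For fixed $n$, the limiting constant coefficient systems at $z=\pm\infty$ are hyperbolic, by the argument following (\ref{symbol}). They remain so as $\mathsf c$ is deformed to a constant. So the operator is Fredholm of index zero \cite[Ch.~3]{KP}. The same is true after adjoining two unknowns and two conditions, and the estimate then gives existence.

Under the additional hypotheses we may pass to the limit in (\ref{q eq}) in the sense of distributions, and this identifies $q_\infty$. Passing to the limit near $z_j$ in the first equation gives a bounded solution of $\cA_{\phi_j}P=q_\infty(y_j)+\beta_j\p_z\phi_j$. The limits of $\beta_j$ are then given by (\ref{solv}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGJ} J.~Alexander, R.~Gardner, and C.~K.~R.~T.~Jones, \emph{A topological invariant arising in the stability analysis of travelling waves}, J. Reine Angew. Math. \textbf{410} (1990), 167--212.

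\bibitem{CdRS} P.~Carter, B.~de~Rijk, and B.~Sandstede, \emph{Stability of traveling pulses with oscillatory tails in the FitzHugh-Nagumo system}, J. Nonlinear Sci. \textbf{26} (2016), 1369--1444.

\bibitem{CC15} C.-N.~Chen and Y.~S.~Choi, \emph{Traveling pulse solutions to FitzHugh-Nagumo equations}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 1--45.

\bibitem{CC18} C.-N.~Chen and Y.~S.~Choi, \emph{Front propagation in both directions and coexistence of traveling fronts and pulses}, arXiv:1807.01832.

\bibitem{CH} C.-N.~Chen and X.~Hu, \emph{Stability analysis for standing pulse solutions to FitzHugh-Nagumo equations}, Calc. Var. Partial Differential Equations \textbf{49} (2014), 827--845.

\bibitem{Cor} P.~Cornwell, \emph{Opening the Maslov box for traveling waves in skew-gradient systems: counting eigenvalues and proving (in)stability}, Indiana Univ. Math. J. \textbf{68} (2019); arXiv:1709.01908.

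\bibitem{CJ} P.~Cornwell and C.~K.~R.~T.~Jones, \emph{On the existence and stability of fast traveling waves in a doubly diffusive FitzHugh-Nagumo system}, SIAM J. Appl. Dyn. Syst. \textbf{17} (2018); arXiv:1709.09132.

\bibitem{DK} J.~D.~Dockery and J.~P.~Keener, \emph{Diffusive effects on dispersion in excitable media}, SIAM J. Appl. Math. \textbf{49} (1989), 539--566.

\bibitem{FS} G.~Faye and A.~Scheel, \emph{Existence of pulses in excitable media with nonlocal coupling}, Adv. Math. \textbf{270} (2015), 400--456.

\bibitem{F} N.~Fenichel, \emph{Geometric singular perturbation theory for ordinary differential equations}, J. Differential Equations \textbf{31} (1979), 53--98.

\bibitem{FM} P.~C.~Fife and J.~B.~McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Rational Mech. Anal. \textbf{65} (1977), 335--361.

\bibitem{H} D.~Henry, \emph{Geometric theory of semilinear parabolic equations}, Lecture Notes in Math. 840, Springer, 1981.

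\bibitem{I} H.~Ikeda, \emph{Existence and stability of pulse waves bifurcated from front and back waves in bistable reaction-diffusion systems}, Japan J. Indust. Appl. Math. \textbf{15} (1998), 163--231.

\bibitem{IMN} H.~Ikeda, M.~Mimura, and Y.~Nishiura, \emph{Global bifurcation phenomena of travelling wave solutions for some bistable reaction-diffusion systems}, Nonlinear Anal. \textbf{13} (1989), 507--526.

\bibitem{IIM} T.~Ikeda, H.~Ikeda, and M.~Mimura, \emph{Hopf bifurcation of travelling pulses in some bistable reaction-diffusion systems}, Methods Appl. Anal. \textbf{7} (2000), 165--193.

\bibitem{IO} A.~Ito and T.~Ohta, \emph{Self-organization in an excitable reaction-diffusion system. III}, Phys. Rev. A \textbf{45} (1992), 8374--8382.

\bibitem{J} C.~K.~R.~T.~Jones, \emph{Stability of the travelling wave solution of the FitzHugh-Nagumo system}, Trans. Amer. Math. Soc. \textbf{286} (1984), 431--469.

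\bibitem{KP} T.~Kapitula and K.~Promislow, \emph{Spectral and dynamical stability of nonlinear waves}, Springer, 2013.

\bibitem{MNII} M.~Mimura, M.~Nagayama, H.~Ikeda, and T.~Ikeda, \emph{Dynamics of travelling breathers arising in reaction-diffusion systems: ODE modelling approach}, Hiroshima Math. J. \textbf{30} (2000), 221--256.

\bibitem{NF} Y.~Nishiura and H.~Fujii, \emph{Stability of singularly perturbed solutions to systems of reaction-diffusion equations}, SIAM J. Math. Anal. \textbf{18} (1987), 1726--1770.

\bibitem{NMIF} Y.~Nishiura, M.~Mimura, H.~Ikeda, and H.~Fujii, \emph{Singular limit analysis of stability of traveling wave solutions in bistable reaction-diffusion systems}, SIAM J. Math. Anal. \textbf{21} (1990), 85--122.

\bibitem{SZ} J.~Sj\"ostrand and M.~Zworski, \emph{Elementary linear algebra for advanced spectral problems}, Ann. Inst. Fourier \textbf{57} (2007), 2095--2141.

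\bibitem{X} Q.~Xing, \emph{Index theory for traveling waves in reaction diffusion systems with skew gradient structure}, arXiv:2010.03126.

\bibitem{Y} E.~Yanagida, \emph{Stability of fast travelling pulse solutions of the FitzHugh-Nagumo equations}, J. Math. Biol. \textbf{22} (1985), 81--104.

\end{thebibliography}

\end{document}
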